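# Canonical orders over surfaces without the minimal model program

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the Chan–Hacking–Ingalls classification of canonical singularities of orders over surfaces, including their minimal resolutions. One application of Riemann–Hurwitz lets us read off the classification from a single blow-up when the centre is smooth, and from the minimal resolution of the centre when it is singular. We use neither the minimal model program, nor terminal resolutions, nor the classification of terminal orders, which we recover along the way. We then prove the Gorenstein property and the numerical McKay correspondence by one argument for all types.

## 1. Introduction

### Definitions

Let $k$ be algebraically closed of characteristic $0$. Let $R$ be a complete normal local $k$-algebra of dimension two with residue field $k$, and let $Z=\operatorname{Spec}R$, with closed point $P$. A *resolution* is a proper birational morphism $f:W\to Z$ with $W$ regular. We follow the definitions of [CI1] and [CHI].

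A *normal order* $\Lambda$ is a reflexive $R$-order in a central simple $k(Z)$-algebra with the following form at the generic point of each curve $C\subset Z$. After an étale base change, it consists of the matrices that are block upper triangular modulo a uniformiser, with $e_C$ diagonal blocks of equal size. The number $e_C$ is the *index* of $C$, and $C$ is *ramified* if $e_C>1$. The *discriminant* $D\subset Z$ is the union of the ramified curves.

Let $\alpha$ be the Brauer class of $\Lambda\otimes k(Z)$. Along any curve $C$, on $Z$ or on a resolution, $\alpha$ has a residue in $H^1(k(C),\mathbb Q/\mathbb Z)$. The residue defines a connected cyclic cover of the normalisation of $C$, whose degree we call $d_C$.

For $C\subset Z$ we have $d_C\mid e_C$, and the cover attached to $\Lambda$ consists of $e_C/d_C$ copies of the connected one. Since $k(C)\cong k((t))$, the connected cover is totally ramified over $P$. Thus $d_C$ is the number called $e_P$ in [CHI], and the *ramification data* of $\Lambda$ amount to $(Z,D,e_C,d_C)$.

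For an exceptional curve $E$, put $e_E=d_E$. Set $\Delta_W=\sum_{C\subset W}(1-1/e_C)C$ and $\Delta=f_*\Delta_W$. Using the numerical pullback, write
$$K_W+\Delta_W\equiv f^*(K_Z+\Delta)+\sum a_EE .$$
The order is *canonical* if $\inf e_Ea_E\ge0$, and *terminal* if $\inf e_Ea_E>0$, where $E$ runs over the exceptional curves of all resolutions.

We call $W$ a *minimal resolution of $\Lambda$* if $(W,\Delta_W,\alpha)$ is terminal in the same sense and $(K_W+\Delta_W)\cdot E\ge0$ for all exceptional $E$. The resolving order on $W$ is obtained by choosing maximal orders along the exceptional curves. Its ramification does not depend on these choices.

### The classification

**Theorem 1** ([CHI, Theorem 6.5]; the terminal case is from [CI1]). *A normal order is canonical if and only if its ramification data appear in the following table. It is terminal if and only if it has type $\mathsf T$. Every row occurs.*

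| type | range | $Z$ | $D$ | $e_C$ | $d_C$ |
|---|---|---|---|---|---|
| $\mathsf T$ | $p,e\ge1$ | smooth | $xy$ | $pe,e$ | $e,e$ |
| $\mathsf A_{1,2,\xi}$ | $e\ge2$ | smooth | $xy$ | $2e,2e$ | $e,e$ |
| $\mathsf{BL}_n$ | $n\ge1$ | smooth | $y^2-x^{2n+1}$ | $2$ | $1$ |
| $\mathsf B_n$ | $n\ge1$ | smooth | $(y+x^n)(y-x^n)$ | $2,2$ | $1,1$ |
| $\mathsf L_n$ | $n\ge1$ | smooth | $(y+x^{n+1})(y-x^{n+1})$ | $2,2$ | $2,2$ |
| $\mathsf{DL}_n$ | $n\ge2$ | smooth | $x(y^2-x^{2n-1})$ | $2,2$ | $2,2$ |
| $\mathsf{BD}_n$ | $n\ge2$ | smooth | $x(y+x^{n-1})(y-x^{n-1})$ | $2,2,2$ | $2,2,1$ |
| $\mathsf A_{n,\xi}$ | $n\ge1,\ e\ge2$ | $xy=z^{n+1}$ | $z$ | $e,e$ | $e,e$ |
| $\mathsf A_n,\mathsf D_n,\mathsf E_n$ | | Kleinian | $\emptyset$ | | |

*(In type $\mathsf T$, branches of index $1$ are omitted from $D$. The label $\xi$ is kept from [CHI].)*

*A non-terminal canonical order has a unique minimal resolution. In types $\mathsf A_n,\mathsf D_n,\mathsf E_n$ it is the minimal resolution of $Z$, and no curve is ramified. Otherwise its exceptional locus is a chain $E_1,\dots,E_n$ of smooth rational curves, as follows. Here "cross" means "meet transversally", and all incidences with the strict transform of $D$ are listed.*

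- *$\mathsf A_{n,\xi}$: each $E_i$ is a $(-2)$-curve of index $e$. The two branches cross $E_1$ and $E_n$ respectively, at distinct points.*
- *$\mathsf A_{1,2,\xi}$: there is one $(-1)$-curve, of index $e$. The branches cross it at distinct points.*

*In the other five types, $E_n$ is an unramified $(-1)$-curve and the remaining $E_i$ are $(-2)$-curves. These are unramified in types $\mathsf{BL},\mathsf B,\mathsf L$ and have index $2$ in types $\mathsf{DL},\mathsf{BD}$.*

- *$\mathsf{BL}_n$: the branch becomes smooth and simply tangent to $E_n$.*
- *$\mathsf B_n$: the branches cross $E_n$ at distinct points.*
- *$\mathsf L_n$: the branches cross $E_n$, and each other, at one point.*
- *$\mathsf{DL}_n$: the first branch crosses $E_1$. The second crosses $E_{n-1}$ and $E_n$ at their common point.*
- *$\mathsf{BD}_n$: the three branches cross $E_1$, $E_{n-1}$, $E_n$ respectively, at distinct points.*

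### Previous work and what is new

The proof in [CHI], the only one I know, starts from the minimal resolution of the order. It therefore needs the classification of terminal orders and the existence of terminal resolutions, both from [CI1], as well as the log minimal model program. It then finds the four possible neighbourhoods of an exceptional curve, determines how they fit together, and blows down. The converse is left as a computation.

The same paper presents canonical orders as invariant rings, using Artin's covers [A]. It proves that they are Gorenstein and satisfy a numerical McKay correspondence by computing matrices for each type [CHI, §8]. Chan [C], taking the table as his definition, explains that correspondence by derived equivalences in all types except $\mathsf{DL}_n$. Chan and Ingalls [CI2] treat the larger log terminal class by computing $H^2(G,k^\times)$ for the finite subgroups of $\mathrm{GL}_2$.

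This paper makes two contributions.

1. **A direct proof of Theorem 1** (§§2–4). It uses classical surface theory and the Artin–Mumford reciprocity law, on which [CI1] also rests. The key is Lemma 2, a version of the Platonic-triple argument of [CI1, Theorem 3.10] and [CHI, Proposition 6.2] that needs no terminality or normal crossings hypothesis. We can therefore apply it before resolving the order. (Blowing up to bound the discriminant is a familiar device; see [CI3, §9] for terminal classes.)

2. **Uniform proofs of the Gorenstein property and the McKay count** (§5). They come from a bijection between exceptional curves and certain conjugacy classes, a twisted form of the Ito–Reid correspondence [IR]. This section is not needed for Theorem 1.

We do not revisit the results of [CHI] on log terminal orders or Auslander–Reiten quivers.

## 2. Reciprocity and Riemann–Hurwitz

Fix compatible primitive roots of unity $\zeta_N$. They identify $H^1(k((t)),\mathbb Q/\mathbb Z)$ with $\mathbb Q/\mathbb Z$.

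Let $Q$ be a closed point of a resolution, and let $b$ be a branch at $Q$ of a curve $C$. The residue of $\alpha$ along $C$ restricts at $b$ to its *monodromy* $\rho(b)\in\mathbb Q/\mathbb Z$. The order $d_b$ of $\rho(b)$ is the ramification index at $b$ of the cover of $C$. It divides $e_C$, and it equals $d_C$ if $C$ is not exceptional. The reciprocity law ([AM]; for excellent schemes, [K, §1]) says that
$$\sum_{b\text{ at }Q}\rho(b)=0. \tag{1}$$

On a curve $E\cong\mathbb P^1$, the monodromies sum to zero and generate a group of order $e_E$.

If $\sigma:W'\to W$ is the blow-up of $Q$, with exceptional curve $E$, then $K_{W'}=\sigma^*K_W+E$ gives
$$K_{W'}+\Delta_{W'}=\sigma^*(K_W+\Delta_W)+\Bigl(2-\frac1{e_E}-\operatorname{mult}_Q\Delta_W\Bigr)E. \tag{2}$$

For an exceptional curve $E\subset W$, let $\Gamma_E=\Delta_W-(1-1/e_E)E$ be the rest of the ramification divisor.

**Lemma 2.** *Suppose that $E\cong\mathbb P^1$, that $e=e_E>1$, and that $\Gamma_E\cdot E<2$. Then there are two points of $E$ at each of which one of the following holds:*

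1. *the local intersection number of $\Gamma_E$ and $E$ is at least $1$;*
2. *$\Gamma_E$ has a single branch $b$, which crosses $E$ and has $d_b=e$.*

*In particular, $\Gamma_E\cdot E\ge2-2/e$. If equality holds, then exactly two branches of $\Gamma_E$ meet $E$. They cross it at distinct points, and both have index $e$ and $d_b=e$.*

*Proof.* Suppose the cover of $E$ has ramification index $m_Q>1$ over $Q$. By (1), $\Gamma_E$ passes through $Q$. Its coefficients are at least $\frac12$. So either $(\Gamma_E\cdot E)_Q\ge1$, or $\Gamma_E$ has a single branch $b$ at $Q$, crossing $E$. In the second case (1) gives $d_b=m_Q$, so the index of $b$ is a multiple of $m_Q$. In both cases
$$(\Gamma_E\cdot E)_Q\ge1-1/m_Q .$$
Hence $\sum_Q(1-1/m_Q)<2$, and by Riemann–Hurwitz the cover has genus $0$. An automorphism of $\mathbb P^1$ of order $e$ is conjugate to multiplication by a root of unity. So there are exactly two branch points, and both have $m_Q=e$. All the assertions follow. ∎

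## 3. Every canonical order appears in the table

Let $\Lambda$ be canonical.

### Smooth centre

Blow up $P$, and let $e$ be the index of the exceptional curve $E$. By (2), the condition $a_E\ge0$ reads
$$\Gamma_E\cdot E=\operatorname{mult}_P\Delta\le2-1/e. \tag{3}$$

**Case $e=1$.** Here $\operatorname{mult}_P\Delta\le1$. If $D$ is empty or smooth, (1) gives type $\mathsf T$. Otherwise $\Delta=\frac12D$ and $D$ is a double point, so $D=\{y^2=x^r\}$ with $r\ge2$. By (1), the values $d_C$ are $1$ if $r$ is odd, and $(1,1)$ or $(2,2)$ if $r$ is even. These are types $\mathsf{BL}$, $\mathsf B$ and $\mathsf L$, except that a node with values $(2,2)$ belongs to type $\mathsf T$.

**Case $e>1$.** Lemma 2 applies, and by (3) its first alternative cannot hold at both points. So $D$ has a smooth branch $\{x=0\}$, tangent to no other branch, with $d_C=e$ and index $pe$ for some $p\ge1$. The rest $\Delta'$ of $\Delta$ is nonzero, and (3) becomes
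$$\operatorname{mult}_P\Delta'\le1-\frac1e+\frac1{pe}\le1. \tag{4}$$
Let $D'$ be the support of $\Delta'$.

- Suppose $D'$ is smooth. Then $D=\{xy=0\}$. By (1), $D'$ has $d_C=e$, so its index is $qe$ for some $q\geq1$. Now (4) says $1/p+1/q\ge1$. Either $\min(p,q)=1$, which is type $\mathsf T$, or $p=q=2$, which is type $\mathsf A_{1,2,\xi}$.

- Suppose $D'$ is singular. Then both inequalities in (4) are equalities. So $p=1$, $\Delta'=\frac12D'$, and $D'$ is a double point. The monodromies of $D'$ are killed by $2$, so (1) forces $e=2$. Since $\{x=0\}$ is not tangent to $D'$, Weierstrass preparation and completing the square give $D'=\{y^2=x^r\}$ with $r\ge2$. By (1), exactly one branch of $D'$ has $d_C=2$. This is type $\mathsf{DL}$ for odd $r$ and type $\mathsf{BD}$ for even $r$.

### Singular centre

We use the following remark, valid on any resolution for a canonical order.

> $(*)$ If $(K_W+\Delta_W)\cdot E\ge0$ for every exceptional $E$, then all $a_E$ are zero, and hence so are all these intersection numbers.

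Indeed, $M=\sum a_EE$ is effective and satisfies $M\cdot E\ge0$ for all $E$. Thus $M^2\ge0$, and $M=0$ because the intersection form is negative definite.

Let $W$ be the minimal resolution of the *surface* $Z$, so that $K_W\cdot E\ge0$ for every exceptional $E$. By adjunction,
$$(K_W+\Delta_W)\cdot E=\frac{K_W\cdot E}{e_E}+\Bigl[\Bigl(1-\frac1{e_E}\Bigr)\bigl(2p_a(E)-2\bigr)+\Gamma_E\cdot E\Bigr].$$
The bracket is nonnegative. This is clear if $e_E=1$, if $p_a(E)\ge1$, or if $\Gamma_E\cdot E\ge2$, and Lemma 2 covers the remaining case. By $(*)$, both terms vanish. Therefore every $E$ is a smooth rational $(-2)$-curve, $Z$ is Kleinian, and
$$\Gamma_E\cdot E=2-2/e_E. \tag{5}$$

If $\Delta=0$, we have type $\mathsf A_n$, $\mathsf D_n$ or $\mathsf E_n$. Suppose $\Delta\ne0$. By (5), an exceptional curve that meets another ramified curve is itself ramified. Since the exceptional locus is connected, every exceptional curve is ramified.

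By the equality case of Lemma 2, each exceptional curve meets exactly two other ramified branches, of the same index as itself. So the Dynkin diagram is $A_n$, and $\Delta_W$ is supported on a normal crossings chain $E_0,E_1,\dots,E_{n+1}$ whose two end curves are not exceptional. All these curves have $e_C=d_C=e$ for a single $e\ge2$.

It remains to choose coordinates. The three divisors
$$\sum_{i=0}^{n+1} iE_i,\qquad\sum_{i=0}^{n+1}(n+1-i)E_i,\qquad\sum_{i=0}^{n+1}E_i$$
have degree zero on every exceptional curve. On a resolution of a rational singularity such divisors are principal [L, Theorem 12.1]. So they are the divisors of functions $x,y,z\in R$, and after multiplying $x$ by a unit we have $xy=z^{n+1}$.

The only common zero of $x,y,z$ on $Z$ is $P$, so they define a finite map from $Z$ to the normal germ $\{xy=z^{n+1}\}$. The only curve above $\{y=z=0\}$ is $E_0$. The function $z$ vanishes to order one along $E_0$, and $x$ restricts to a parameter on it. So the map has degree one and is an isomorphism. This is type $\mathsf A_{n,\xi}$.

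## 4. The converse and the minimal resolutions

We assign a type to a closed point of a resolution by reading the table with the branches through that point, their indices, and their numbers $d_b$. When such a point is blown up, (1) determines the new cover: the monodromy of $E$ at a tangent direction is minus the sum of the monodromies of the branches with that tangent.

**Type $\mathsf T$ is terminal.** Blowing up a point of type $\mathsf T$ gives $e_E=e$, and the coefficient of $E$ in (2) is $1/(pe)$. Every closed point of $E$ again has type $\mathsf T$, so each further blow-up adds an effective divisor. Every exceptional curve over the point is reached by successive blow-ups, and so has coefficient at least $1/(pe)$.

For each other row we will construct a resolution $W\ne Z$ on which **all $a_E$ vanish and all closed points have type $\mathsf T$**. It follows that the order is canonical and not terminal, and that $W$ is a minimal resolution of the order.

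Uniqueness follows too. By $(*)$ and terminality, the exceptional curves of any minimal resolution are exactly the divisors over $P$ with $a_E=0$. Two resolutions of a surface with the same exceptional divisors are isomorphic.

**Types $\mathsf A_n,\mathsf D_n,\mathsf E_n$.** Take the minimal resolution of $Z$. The cover of a ramified exceptional curve has at least two branch points, and by (1) each lies on another ramified curve. This is impossible in a finite tree. So $\Delta_W=0$, and all $a_E$ vanish.

**Type $\mathsf A_{n,\xi}$.** On the minimal resolution of $Z$, the divisor of $z$ is a chain $E_0,\dots,E_{n+1}$ as above. By (1), the cover of an exceptional $E_i$ can branch only at its two nodes, so both monodromies there have order $e_{E_i}$. Applying (1) at successive nodes gives $e_{E_i}=e$ for all $i$. So all points have type $\mathsf T$, and $(K_W+\Delta_W)\cdot E_i=0$ for $1\le i\le n$. Hence all $a_E$ vanish.

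**Type $\mathsf A_{1,2,\xi}$.** Blow up $P$. Then $e_E=e$, the coefficient in (2) is $0$, and all points have type $\mathsf T$.

**The remaining five types.** Here $\Delta=\frac12D$ and
$$D=\{x^{m-1}(y^2-x^r)=0\},\qquad m\in\{1,2\},\quad r\ge2. \tag{6}$$
Blow up $P$. We claim that $e_E=m$. If $m=1$, the monodromies either vanish or, in type $\mathsf L$, cancel at the common tangent. If $m=2$, they are all killed by $2$, and the branch $\{x=0\}$ has monodromy $\frac12$ and a tangent of its own.

The coefficient in (2) is therefore $2-\frac1m-\frac{m+1}2=0$. In the chart $(x,y_1)=(x,y/x)$ we have $E=\{x=0\}$, and the ramified curves are
$$x^{m-1}(y_1^2-x^{r-2})=0 .$$
The point of $E$ outside this chart has type $\mathsf T$. Strict transforms keep their monodromies. We read off the following.

- In types $\mathsf{BL}_1,\mathsf B_1,\mathsf L_1$, all points now have type $\mathsf T$.
- In type $\mathsf{DL}_2$, one point is not of type $\mathsf T$. It is the tangency $x(y_1^2-x)=0$, of type $\mathsf L_1$.
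- In type $\mathsf{BD}_2$, one point is not of type $\mathsf T$. It is the node where $E$ meets the branch with $d_C=1$, of type $\mathsf B_1$.
- In every other case, only the origin of the chart is not of type $\mathsf T$. It has the original type with $n$ lowered by one.

After $n$ blow-ups we reach the required $W$. Each centre after the first lies on the latest exceptional curve and on no other. So we obtain a chain with self-intersections $-2,\dots,-2,-1$, and the chart shows that the indices and incidences are those stated in Theorem 1.

**Every row occurs.** The residue of the degree-$e$ symbol $(g,h)_e$ at a valuation $\nu$ is, up to sign, the class of $g^{\nu(h)}/h^{\nu(g)}$ modulo $e$-th powers. So the following classes have the listed values $d_C$ and no other ramification.

| $\mathsf T,\ \mathsf A_{1,2,\xi}$ | $\mathsf A_{n,\xi}$ | $\mathsf L_n$ | $\mathsf{DL}_n$ | $\mathsf{BD}_n$ | others |
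|---|---|---|---|---|---|
| $(x,y)_e$ | $(x,z)_e$ | $(x,\,y^2-x^{2n+2})_2$ | $(y,\,xy^2-x^{2n})_2$ | $(x,\,y+x^{n-1})_2$ | $0$ |

Take a matrix ring, of size divisible by every $e_C/d_C$, over a maximal order in this class. Along each $C$, pass to the matrices that are block triangular modulo the radical, with $e_C/d_C$ equal blocks. The result is a normal order with the required data. This completes the proof of Theorem 1. ∎

## 5. Invariant rings, the Gorenstein property and the McKay count

Let $S=k[[u,v]]$, with fraction field $L$. For each row there is a finite group $G\subset\mathrm{GL}(ku+kv)$ such that $R=S^G$ and $S/R$ has ramification index $e_C$ over every curve $C$.

- For $\mathsf A_n,\mathsf D_n,\mathsf E_n$, take the corresponding subgroup of $\mathrm{SL}_2$.
- For $\mathsf T$ and $\mathsf A_{1,2,\xi}$, take the diagonal group fixing $(x,y)=(u^{pe},v^e)$ and $(u^{2e},v^{2e})$ respectively.
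- For $\mathsf A_{n,\xi}$, take the diagonal group fixing $(x,y,z)=(u^{(n+1)e},v^{(n+1)e},u^ev^e)$.
- For (6), take the reflection group $G(mr,r,2)$. Its invariants are $x=(uv)^m$ and $y=\frac12(u^{mr}+v^{mr})$, and $y^2-x^r=\frac14(u^{mr}-v^{mr})^2$.

A projective representation $V$ of $G$ with cocycle $c$ is a module over the twisted group algebra $k^cG=\bigoplus_g k\hat g$. For commuting $g,h$, put
$$\langle g,h\rangle=\hat g\hat h\hat g^{-1}\hat h^{-1}\in k^\times .$$
This is multiplicative in each variable. Following Schur, call $g$ *regular* if $\langle g,\cdot\rangle$ is trivial on the centraliser of $g$.

A *reflection* is an element $g\ne1$ with eigenvalue $1$. Call $V$ *balanced* if $\operatorname{tr}_V\hat g=0$ for every reflection $g$. As shown below, this is the equal-eigenspace condition of [CHI, §8]. The *permissible* modules of [CHI] correspond to the minimal nonzero balanced $k^cG$-modules.

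**Theorem 3.** *Fix a row of the table, with group $G$, and let $n$ be the number of exceptional curves of its minimal resolution.*

**(a)** *The normal orders with these ramification data are exactly the rings $\Lambda=(S\otimes\operatorname{End}V)^G$, where $V\neq0$ is a balanced projective representation with the following property. If $s$ generates an inertia group over a branch $C$ of $D$, then the character $\langle s,\cdot\rangle$ of the centraliser of $s$ has order $d_C$.*

*For such an order, with cocycle $c$, the following hold.*

**(b)** *Every regular element is a reflection or lies in $\mathrm{SL}_2$. The regular conjugacy classes in $\mathrm{SL}_2\setminus\{1\}$ correspond bijectively to the exceptional curves of the minimal resolution.*

**(c)** *$\Lambda$ is Gorenstein: $\omega_\Lambda=\operatorname{Hom}_R(\Lambda,\omega_R)$ is isomorphic to $\Lambda$ as a left module and as a right module.*

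**(d)** *The permissible modules are the sums over the orbits of $-\otimes\det$ on irreducible $k^cG$-modules. There are $n+1$ of them.*

We first compute residues. Let $E$ be a curve on $Z$ or on a resolution. Let $F$ be a divisor of $L$ above it, with decomposition group $H$ and inertia group $I$. The action on a uniformiser embeds $I$ in $k^\times$, so $I$ is cyclic and central in $H$. Put
$$I_0=\{g\in I:\langle g,H\rangle=1\}.$$

**Lemma 4.** *The Brauer class of $(L\otimes\operatorname{End}V)^G$ has $d_E=[I:I_0]$.*

*Proof.* This algebra is $\operatorname{End}_{L*_cG}(L\otimes V)$, so its class is opposite to that of the crossed product $L*_cG$. After completion at $E$, the crossed product is equivalent to $\hat L_F*_cH$, which contains the order $\Omega=\hat{\mathcal O}_F*_cH$.

Let $t$ be a uniformiser at $F$. Then $\Omega/t\Omega=k(F)*_cH$ is semisimple by Maschke's theorem. So the radical of $\Omega$ is the invertible ideal $t\Omega$, and $\Omega$ is hereditary. By the structure theorem [Re, Theorem 39.14], the simple factors of $\Omega/t\Omega$ have the same centre as the simple quotient of a maximal order. This centre is the cyclic extension of $k(E)$ of degree $d_E$.

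An element of $k(F)*_cH$ that commutes with $k(F)$ is supported on $I$. So the centre of this algebra is $(k(F)\otimes k^cI)^{H/I}$. Here $H/I=\operatorname{Gal}(k(F)/k(E))$ and $k^cI\cong k^{|I|}$.

If $s$ generates $I$, conjugation by $\hat h$ multiplies $\hat s$ by $\langle h,s\rangle$. So each orbit of $H$ on the primitive idempotents of $k^cI$ has size equal to the order of the character $\langle\cdot,s\rangle$, which is $[I:I_0]$. By Galois theory, each field factor of the centre has this degree. ∎

### Proof of (a)

This is Artin's construction [A, §§2, 4]. Fix $C\subset Z$ and put $e=e_C$. Let $\mathcal O$ be the strict henselisation of $R_C$, with uniformiser $\pi$. Then $S\otimes_R\mathcal O$ is a product of copies of $\mathcal O[t]$, where $t^e=\pi$. The group $G$ permutes them transitively, with stabiliser $I=\langle s\rangle$, where $st=\zeta_et$.

Let $\Lambda$ have the given data. Let $J$ and $\mathfrak n$ be the radicals of $\Lambda_C$ and $S\otimes_RR_C$, and set
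$$B_C=\sum_{l=0}^{e-1}J^l\mathfrak n^{-l}\subset\Lambda\otimes_RL .$$
Over $\mathcal O$, the $(i,j)$ block of $J^l$ has entries $\pi^{\lceil(i-j+l)/e\rceil}\mathcal O$. So in each factor the $(i,j)$ block of $B_C$ has entries $t^{i-j}\mathcal O[t]$. Thus $B_C$ is Azumaya, and $B_C^G=\Lambda_C$.

The $S$-order $B=\bigcap_CB_C$ is reflexive, hence free over $S$. The determinant of $B\otimes_S B^{\rm op}\to\operatorname{End}_SB$ is a unit in codimension one, hence a unit. So $B$ is Azumaya, $B=\operatorname{End}_SU$ with $U$ free, and $\Lambda=B^G$.

The $S$-automorphisms of $B$ are inner, so $G$ acts semilinearly on $U$ up to a cocycle in $S^\times=k^\times\times(1+\mathfrak m_S)$. The second factor is uniquely divisible, so we may take the cocycle $c$ in $k^\times$. Splitting $U\to V:=U/\mathfrak m_SU$ over $k^cG$ gives $U=S\otimes V$. Hence $\Lambda=(S\otimes\operatorname{End}V)^G$.

Now let $V\ne0$ be any projective representation. The ring $(S\otimes\operatorname{End}V)^G$ is a reflexive order, and over $\mathcal O$ it becomes $(\mathcal O[t]\otimes\operatorname{End}V)^I$. Scale $\hat s$ so that $\hat s^e=1$, and let $V_i$ be its $\zeta_e^i$-eigenspace for $1\le i\le e$. Conjugation by $\bigoplus t^i\,\mathrm{id}_{V_i}$ turns this ring into the block triangular order with block sizes $\dim V_i$.

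So the order is normal of index $e$ at $C$ exactly when these $e$ dimensions are equal. Equivalently, $\operatorname{tr}\hat s^j=0$ for $0<j<e$. As $C$ varies, this says that $V$ is balanced. Finally, the decomposition group of the mirror of $s$ is the centraliser of $s$, so Lemma 4 gives the condition on $d_C$. ∎

### Proof of (b)

We adapt the argument of Ito and Reid [IR]. For $F$ above an exceptional curve $E$, put $\lambda(F)=1+\operatorname{ord}_F(du\wedge dv)$. The divisor $K_Z+\Delta$ pulls back to the canonical divisor of $\operatorname{Spec}S$, so the Hurwitz formula gives $\lambda(F)=|I|\,(a_E+1/e_E)$. By Lemma 4,
$$1+e_Ea_E=\lambda(F)/|I_0|. \tag{7}$$

Let $g$ have order $N$ and no eigenvalue $1$. Choose linear coordinates with $gu=\zeta_N^\beta u$ and $gv=\zeta_N^\gamma v$, where $0<\beta,\gamma<N$. Put $\delta=\gcd(\beta,\gamma)$. Let $F_g$ be the monomial valuation with weights $(\beta/\delta,\gamma/\delta)$. It depends only on $g$, and $\lambda(F_g)=(\beta+\gamma)/\delta$.

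The element $g$ acts trivially on $k(F_g)=k(v^{\beta/\delta}/u^{\gamma/\delta})$, so $g\in I$. The centraliser of $g$ preserves $F_g$, and $I$ is central in $H$, so this centraliser equals $H$. Hence $g$ is regular if and only if $g\in I_0$.

Suppose $g$ is regular. Then $|I_0|\ge N$. Since $\Lambda$ is canonical, (7) gives
$$1\le\frac{\beta+\gamma}{\delta\,|I_0|}\le\frac{\beta+\gamma}N .$$
The same applies to $g^{-1}$, whose exponents are $N-\beta$ and $N-\gamma$. Therefore $\beta+\gamma=N$, and $\det g=1$.

Equality now holds throughout, so $a_E=0$, $\delta=1$ and $I_0=\langle g\rangle$. Since $\delta=1$, the element $g$ acts on a uniformiser by $\zeta_N$. Thus $F_g$ determines $g$. The divisors above $E$ form one $G$-orbit, so $E$ determines the conjugacy class of $g$. We have injected the regular classes in $\mathrm{SL}_2\setminus\{1\}$ into the set of exceptional divisors with $a_E=0$. By §4, this is the set of exceptional curves of the minimal resolution.

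For surjectivity, suppose $a_E=0$, and put $N=|I_0|=\lambda(F)$. Let $g\in I_0$ act on a uniformiser by $\zeta_N$. Choose linear eigencoordinates $u,v$ for $g$, and let $\beta,\gamma>0$ be their orders along $F$. Their eigenvalues are then $\zeta_N^\beta$ and $\zeta_N^\gamma$.

At a general point of $F$, take coordinates $t,w$ with $F=\{t=0\}$, $gt=\zeta_Nt$ and $gw=w$. Then
$$\frac{du}u\wedge\frac{dv}v=\phi\,\frac{dt}t\wedge dw,$$
where $\phi$ has no pole and is $g$-invariant. Its order along $F$ is $N-\beta-\gamma$. By invariance this is a nonnegative multiple of $N$, so it is zero.

Hence $\beta+\gamma=N$, and the residue $d\log(v^\beta/u^\gamma)|_F$ of the form is nonzero. So $v^\beta/u^\gamma$ is nonconstant on $F$, and monomials of equal weight cannot cancel along $F$. Thus $F=F_g$. Since $g\in I_0$, the element $g$ is regular. ∎

### Proof of (c) and (d)

If $g$ is not regular, then $\hat g$ is conjugate to a different scalar multiple of itself, so it has trace zero on every module. By (b), the character of a balanced module $V$ is therefore supported on $\mathrm{SL}_2$. Conversely, no reflection lies in $\mathrm{SL}_2$. Since characters determine modules,
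$$V\text{ is balanced}\iff V\otimes\det\cong V. \tag{8}$$

Put $B=S\otimes\operatorname{End}V$. As in [CHI, §7], duality for $R\subset S$ and the trace form of $B$ give
$$\omega_\Lambda=\operatorname{Hom}_R(B,\omega_R)^G=\operatorname{Hom}_S(B,\omega_S)^G=(B\,du\wedge dv)^G .$$
So $\omega_\Lambda$ is the $\det^{-1}$-eigenspace of $B$. By (8), this eigenspace contains an invertible $\theta\in\operatorname{End}V$. It therefore equals $\Lambda\theta=\theta\Lambda$, which proves (c).

By (8), the minimal nonzero balanced modules are the sums over the $\det$-orbits of irreducibles. To count them, consider the space of linear forms on $k^cG$ that vanish on commutators. By Schur's theory it has two bases: the irreducible characters, and one form supported on each regular conjugacy class.

Multiplication by $\det$ permutes the first basis and is diagonal in the second. Computing the dimension of its fixed space in both bases shows that the number of orbits equals the number of regular classes in $\mathrm{SL}_2$. By (b), this number is $n+1$. ∎

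## References

- **[A]** M. Artin, *Maximal orders of global dimension and Krull dimension two*, Invent. Math. 84 (1986), 195–222.
- **[AM]** M. Artin and D. Mumford, *Some elementary examples of unirational varieties which are not rational*, Proc. London Math. Soc. (3) 25 (1972), 75–95.
- **[C]** D. Chan, *McKay correspondence for canonical orders*, arXiv:0707.3481.
- **[CHI]** D. Chan, P. Hacking and C. Ingalls, *Canonical singularities of orders over surfaces*, Proc. London Math. Soc. (3) 98 (2009), 83–115; arXiv:math/0401425.
- **[CI1]** D. Chan and C. Ingalls, *The minimal model program for orders over surfaces*, Invent. Math. 161 (2005), 427–452.
- **[CI2]** D. Chan and C. Ingalls, *Low dimensional orders of finite representation type*, arXiv:1805.09356.
- **[CI3]** D. Chan and C. Ingalls, *The minimal model program for arithmetic surfaces enriched by a Brauer class*, arXiv:2108.03105.
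- **[IR]** Y. Ito and M. Reid, *The McKay correspondence for finite subgroups of* $\mathrm{SL}(3,\mathbb C)$, arXiv:alg-geom/9411010.
- **[K]** K. Kato, *A Hasse principle for two dimensional global fields*, J. reine angew. Math. 366 (1986), 142–183.
- **[L]** J. Lipman, *Rational singularities, with applications to algebraic surfaces and unique factorization*, Publ. Math. IHÉS 36 (1969), 195–279.
- **[Re]** I. Reiner, *Maximal Orders*, Academic Press, 1975.
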